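# Non-Monotone Target Sets in Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

In the non-monotone version of Target Set Selection, an agent stays active only as long as enough of her neighbors are active. The task is to find a smallest set of initially active agents from which everybody eventually becomes active for good. Ben-Zwi, Hermelin, Lokshtanov, and Newman asked in 2011 whether this can be done efficiently on trees.

We show that it cannot, unless P = NP. The problem is NP-complete on trees of maximum degree 4, and also for the majority rule on trees whose degrees are 1, 3, and 5. In contrast, $N$-vertex trees of maximum degree 3 admit an exact algorithm running in $N^{O(\log N)}$ time. For every fixed maximum degree $\Delta\ge5$, we determine the approximability up to a factor $N^\varepsilon$. With $\beta=\log(\Delta-2)/\log(\Delta-1)$, the ratio $O(N^\beta\log N)$ is achievable and the ratio $N^{\beta-\varepsilon}$ is NP-hard. In particular, the problem is NP-hard to approximate within $N^{1-\varepsilon}$ on general trees.

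## 1 Introduction

Threshold processes are a standard description of how an opinion spreads through a social network [13]. They come in two kinds. In an *irreversible* process, an agent who has adopted the opinion keeps it forever. In a *non-monotone* process, also called reversible or non-progressive, she reconsiders it in every round. The second kind includes the synchronous majority rule, which is also studied in distributed computing [17].

Target Set Selection asks for the fewest initial adopters who convince the whole network. For the irreversible process, it is solvable in polynomial time on trees [4] and on graphs of bounded treewidth [3]. Ben-Zwi et al. [3] asked whether the non-monotone version is tractable on trees. The question was raised again by Baste, Ehard, and Rautenbach [2] and by Soltani, Zehmakan, and Hushmandi [18]. We answer it here.

**The Model.** An instance of Non-Monotone Target Set Selection is a simple undirected graph $G=(V,E)$ with integer thresholds $0\le\tau(v)\le\deg(v)$. A set $X\subseteq V$ of *seeds* starts the process

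$$X_0=X,\qquad X_{t+1}=\{v\in V: |N_G(v)\cap X_t|\ge\tau(v)\}.$$

The vertices of $X_t$ are *active* at time $t$. The set $X$ is a *target set* if $X_t=V$ for all sufficiently large $t$. We write $\operatorname{opt}(G)$ for the minimum size of a target set and $N$ for $|V|$.

*Example.* Take a single edge with both thresholds equal to 1. One seed suffices in the irreversible process. In the non-monotone process, a single seed bounces between the two ends forever, so both ends must be seeded.

### 1.1 Our Contribution

For $\Delta\ge3$, let
$$\beta_\Delta=\frac{\log(\Delta-2)}{\log(\Delta-1)}.$$
Our results are summarized below.

| Trees | Algorithm | Hardness |
|---|---|---|
| maximum degree 3 | exact, in time $N^{O(\log N)}$ (Thm 1) | |
| maximum degree 4 | ratio $O(N^{0.631})$ (Thm 2) | NP-complete (Thm 4) |
| fixed maximum degree $\Delta\ge5$ | ratio $O(N^{\beta_\Delta}\log N)$ (Thm 2) | ratio $N^{\beta_\Delta-\varepsilon}$ is NP-hard (Thm 3) |
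| unrestricted | ratio $N$ (trivial) | ratio $N^{1-\varepsilon}$ is NP-hard (Thm 3) |
| majority rule, degrees 1, 3, 5 | | NP-complete (Thm 5) |

The degree bounds in Theorems 4 and 5 are optimal unless NP has quasi-polynomial-time algorithms, where for Theorem 5 we mean optimal among trees with odd degrees. Theorems 4 and 5 use only positive thresholds. Theorem 3 uses vertices of threshold 0, as permitted in [2, 18], and for bounded degree this is unavoidable (Section 4.2).

The source of the hardness is that an edge of a tree carries a whole sequence of states, rather than a single activation time. We build subtrees, called *clocks*, that emit a prescribed sequence and are expensive to disturb. Clocks turn a path into a shared bus, over which an arbitrary monotone circuit can be evaluated one gate at a time. In trees of maximum degree 3 no such clocks exist, because every vertex changes only $O(\log N)$ times.

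### 1.2 Related Work

**Non-Monotone Target Sets.** The closest earlier work is that of Baste et al. [2]. They give a polynomial-time algorithm for bounded treewidth when every threshold is $0$, $1$, or the degree, and they show that this case is NP-hard on planar graphs. Soltani et al. [18] solve, in linear time on trees, a different problem in which seeds may be placed at any time. Goles and Olivos [11] proved that the process always ends in a cycle of length at most two.

**Majority and Reversible Processes.** Target sets for the majority rule are known as dynamic monopolies [17], and they are hard to find in general graphs [10]. Dourado et al. [8] study $f$-reversible processes, in which a vertex $v$ switches when at least $f(v)$ neighbors disagree with it; see also [9]. Turau [19] surveys the current state of that problem. He reports that Costa et al. solved it on paths in $O(N^4)$ time and proved it W[1]-hard for treewidth and solution size combined. We are not aware of an earlier hardness result on trees for any of these models.

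**Techniques.** Knop, Schierreich, and Suchý [14] bound the length of an irreversible two-opinion process by tracing an activation backwards, and they use long paths as delay lines. Lemma 1 and our timers use the same two devices. Montealegre and Ríos-Wilson [16] use a temporal encoding to overcome the routing obstruction for the majority rule on the square grid.

Our reductions start from minimum-weight satisfiability of monotone circuits [1, 7], and we amplify the gap by composing a circuit with itself, as in [1]. Lemma 4 combines three known ideas: creating a gap with dispersers (Umans [20]), simulating negations on light inputs by perfect hashing (Marx [15]), and decoding prefix by prefix, as in group testing [5].

## 2 Preliminaries

Logarithms are binary, and $[a,b]$ denotes an interval of integers. For a set $A$ of integers, $A-j=\{a-j:a\in A\}$. The process is monotone in its seeds: if $X\subseteq X'$, then $X_t\subseteq X'_t$ for all $t$.

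**Circuits.** A *monotone circuit* consists of AND and OR gates of fan-in two and has one output. The *weight* of an input is its number of ones.

**Expanders.** We use the following case of a theorem of Guruswami, Umans, and Vadhan [12].

**Proposition 1.** *Fix $\alpha>0$. For all $s$ and $2\le K\le2^s$, there is a bipartite graph with left side $[0,2^s-1]$, right side $[1,n]$, and left degree $\Lambda$ such that*
$$\Lambda=O\big((s\log K)^{1+1/\alpha}\big),\qquad n\le\Lambda^2K^{1+\alpha},$$
*and every set of $j\le K$ left vertices has at least $\Lambda j/2$ neighbors. The neighborhood $\Gamma(y)$ of a left vertex $y$ is computable in time polynomial in $s$.*

## 3 Basic Observations

A vertex *changes* at time $t\ge2$ if its states at times $t$ and $t-2$ differ. The change is *upward* if the new state is active and *downward* otherwise.

**Lemma 1.** *In a tree, no vertex changes after time $N+1$. Hence $X$ is a target set if and only if $X_N=X_{N+1}=V$, and the decision problem is in NP.*

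*Proof.* If a vertex changes at time $t\ge3$, then one of its neighbors changes in the same direction at time $t-1$. Repeating this gives a walk $v_t,v_{t-1},\dots,v_2$ in which $v_i$ changes at time $i$, always in the same direction. A vertex cannot change in the same direction at times $i-2$ and $i$, so $v_{i-2}\ne v_i$. In a tree, such a walk is a path. Therefore $t-1\le N$. ∎

Next, we show how to make selected seeds free of charge. For $F\subseteq V$, let $\operatorname{opt}_F(G)$ be the minimum of $|X\setminus F|$ over all target sets $X$. A *cherry* is a root of threshold 2 with two leaves of threshold 1. An *anchor* is a root of threshold 2 whose two children are the roots of cherries.

**Lemma 2.** *Let $a(v)\ge0$ be integers with $a(v)\ge1$ for $v\in F$. Obtain $G'$ by raising each threshold $\tau(v)$ by $a(v)$ and joining $v$ to the roots of $a(v)$ new trees. If $v\in F$, then one of these trees is a cherry, and all other new trees are anchors. If $\nu$ anchors are used, then*
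$$\operatorname{opt}(G')=\operatorname{opt}_F(G)+3|F|+5\nu.$$

*Proof.* The root of a cherry has the same state at times $t$ and $t+2$, because both leaves copy it. For a target set $X'$ of $G'$, it must therefore be active at times 0 and 1. That is, it is a seed, and so are two of its three neighbors.

Consequently, each $v\in F$ together with its cherry contains at least 3 seeds, and each anchor contains at least 5. The new neighbors of $v$ contribute at most $a(v)$ to its count, so $X'\cap V$ is a target set of $G$. This proves "$\ge$".

Conversely, take a target set $X$ of $G$. Seed $X\cup F$, the roots of all cherries and anchors (including the cherries inside anchors), and one leaf of every cherry. All these roots stay active forever. Thus $V$ evolves exactly as it does in $G$ from $X\cup F$, and all new leaves are active from time 1 on. ∎

## 4 Positive Results

### 4.1 Maximum Degree Three

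**Lemma 3.** *In a tree of maximum degree 3, every vertex changes at most $6\log N+2$ times.*

*Proof.* Fix one of the two proper colorings $\chi\colon V\to\{0,1\}$, and count only changes of a vertex $v$ at times congruent to $\chi(v)$ modulo 2. It suffices to bound their number by $3\log N+1$.

A change of $v$ at time $t$ is *against* a neighbor $p$ if the new state of $v$ differs from the state of $p$ at time $t-1$. Let $\mu(v,p)$ be the number of such changes.

Fix $v$ and $p$, and call the other neighbors of $v$ its children. Let $t_1<\dots<t_q$ be the times of the changes of $v$; their directions alternate. Put $s_i=1$ if the $i$-th change is against $p$, and $s_i=0$ otherwise.

Suppose that the $i$-th change is upward and $i<q$. At time $t_i-1$, at least $\tau(v)-1+s_i$ children are active. At time $t_{i+1}-1$, at most $\tau(v)-1-s_{i+1}$ are. So the children make at least $s_i+s_{i+1}$ downward changes at the times $t_i+1,t_i+3,\dots,t_{i+1}-1$, and all of these are against $v$. The downward case is symmetric. Summing over $i$ gives
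$$\mu_1+\mu_2\ge2\mu(v,p)-2,$$
where $\mu_j=\mu(c_j,v)$ for the $j$-th child $c_j$, and $\mu_j=0$ if that child is missing. By the AM–GM inequality,
$$2^{\mu(v,p)}\le2^{\mu_1}+2^{\mu_2}.$$
By induction, $2^{\mu(v,p)}$ is at most one plus the number of vertices on $v$'s side of the edge $vp$. Hence $\mu(v,p)\le\log N$.

Finally, between two consecutive changes of $v$, some neighbor changes against $v$. Thus $q-1\le3\log N$. ∎

**Theorem 1.** *On trees of maximum degree 3, a minimum target set can be found in $N^{O(\log N)}$ time.*

*Proof.* A *trajectory* is a sequence of states for the times $0,\dots,N+1$ that has at most $6\log N+2$ changes and ends with two active states. There are $N^{O(\log N)}$ trajectories.

By Lemmas 1 and 3, target sets correspond to assignments of trajectories to vertices such that every vertex obeys the threshold rule with respect to its neighbors. Root the tree. For every edge and every pair of trajectories of its ends, compute the minimum number of seeds in a consistent assignment below that edge. Each entry is obtained by trying all trajectories of at most two children. The root is handled in the same way, with at most three children. ∎

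### 4.2 Approximation for Bounded Degree

Call $Y\subseteq V$ *stable* if every $v\in Y$ has at least $\tau(v)$ neighbors in $Y$. From a stable set we have $X_0\subseteq X_1\subseteq\cdots$, so the process coincides with the irreversible one. It is therefore enough to extend an irreversible target set to a small stable set.

**Theorem 2.** *On trees of maximum degree $\Delta\ge3$, a target set of size $O(\Delta^2N^{\beta_\Delta}\log N)\cdot\operatorname{opt}(G)$ can be found in polynomial time.*

*Proof.* Write $\beta=\beta_\Delta$. Compute a minimum target set $S$ for the irreversible process [3, 4]. Vertices of threshold 0 can first be deleted repeatedly, lowering the positive thresholds of their neighbors. The irreversible process dominates the non-monotone one, so $|S|\le\operatorname{opt}(G)$. For each $v\notin S$, fix a set $\operatorname{In}(v)$ of $\tau(v)$ neighbors that the irreversible process activates strictly before $v$.

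For an edge $vp$ with $v\in S$ or $p\notin\operatorname{In}(v)$, we define a set $Y(v,p)$ recursively. If $v\in S$ or $\tau(v)=0$, it is $\{v\}$. Otherwise, discard a vertex of $\operatorname{In}(v)$ whose component in $G-v$ is largest. Let $Y(v,p)$ consist of $v$ and the sets $Y(w,v)$ for the remaining $w\in\operatorname{In}(v)$. Every vertex of $Y(v,p)\setminus S$ then meets its threshold within $Y(v,p)\cup\{p\}$.

Let the *size* of a call $Y(v,p)$ be the number of vertices on $v$'s side of $vp$. A call of size $m$ makes $q\le\Delta-2$ recursive calls. Their sizes $m_i$ are at most $m/2$ and sum to at most $qm/(q+1)$. By concavity,
$$\sum_i m_i^\beta\le\frac{q}{(q+1)^\beta}\,m^\beta\le m^\beta,$$
because $q/(q+1)^\beta$ increases with $q$ and equals 1 at $q=\Delta-2$. So the recursion has at most $1+\log N$ levels, with at most $N^\beta$ calls on each.

Let $Y$ consist of $S$, all neighbors of $S$, and the sets $Y(w,v)$ for every neighbor $v\notin S$ of $S$ and every $w\in\operatorname{In}(v)$. This set is stable, contains $S$, and has the required size. ∎

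If all thresholds are positive, one can do much better. Each edge is used by at most one of the sets $\operatorname{In}(v)$, so $\sum_{v\notin S}\tau(v)\le N-1$. Hence fewer than $|S|$ vertices outside $S$ have threshold at least 2. These vertices, the set $S$, and all their neighbors form a stable set of size at most $2(\Delta+1)|S|$.

## 5 Hardness Results

All reductions start from a 3-CNF formula $\varphi$ with $s$ variables. After padding, we may assume that it has at most $s$ clauses and that $s$ is sufficiently large.

### 5.1 A Gap for Monotone Circuits

We need a gap that is nearly linear in the number of *inputs* of a circuit without negations. The size of the circuit may be any polynomial. We have no reference for this form, so we include a proof.

**Lemma 4.** *Fix $\delta\in(0,1)$. From $\varphi$ one can compute in polynomial time integers $L\ge s$ and $1\le k\le L^\delta$ and a monotone circuit $C$ with $n$ inputs, $L\le n\le L^{1+\delta}$, such that:*

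- *if $\varphi$ is satisfiable, then $C$ accepts an input of weight at most $k$;*
- *otherwise, $C$ rejects every input of weight less than $L$.*

*Proof.* Let $L=s^\gamma$, where $\gamma$ is a large integer depending on $\delta$. Apply Proposition 1 with $s+1$ in place of $s$, with $K=2L$, and with $\alpha=\delta/2$. For large $\gamma$, we have $k:=s\Lambda\le L^\delta$ and $L\le n\le L^{1+\delta}$. An input $z$ of $C$ describes a set $Z$ of right vertices. If $|Z|<L$, then fewer than $2L$ left vertices $y$ satisfy $\Gamma(y)\subseteq Z$.

A *prefix of length $\ell\le s$* is an integer with binary expansion $1x_1\dots x_\ell$. The prefix 1 is *alive*. A prefix $y'\in\{2y,2y+1\}$ is alive if $y$ is alive and $\Gamma(y')\subseteq Z$. If $|Z|<L$, then fewer than $2L$ prefixes of each length are alive.

Let $\Pi$ be the set of the first $2(s+1)L^2$ primes. Fewer than $2L$ prefixes are always pairwise distinct modulo some prime of $\Pi$, since the product of their differences is less than $2^{2(s+1)L^2}$.

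Let $\hat y$ list the bits of $y$ and their negations. Suppose that $f(y,z)$ has a polynomial-size circuit in which no negation depends on $z$. Push the negations to the inputs, and take the AND of the result with the OR of all entries of $\hat y$. This gives a polynomial-size monotone circuit $\hat f$ with
$$\hat f(\hat y,z)=f(y,z)\quad\text{and}\quad\hat f(0,z)=0.$$

For each $\ell$, each $\pi\in\Pi$, and each residue $r$ modulo $\pi$, we construct a vector of gates $p_{\ell,\pi,r}$ such that
$$p_{\ell,\pi,r}\ \ge\ \bigvee\{\hat y: y\text{ is alive, has length }\ell,\text{ and }y\equiv r\ (\mathrm{mod}\ \pi)\},\tag{1}$$
with equality whenever $|Z|<L$. For $\ell=0$, constants suffice. Given (1) for $\ell$, define
$$\Phi_\ell[f]=\bigwedge_{\pi\in\Pi}\ \bigvee_{r}\ \hat f(p_{\ell,\pi,r},z).$$

By (1) and monotonicity, $\Phi_\ell[f]=1$ whenever $f(y,z)=1$ for some alive $y$ of length $\ell$. If $|Z|<L$, the converse holds too. Indeed, choose $\pi$ that separates the alive prefixes of length $\ell$. Then every $p_{\ell,\pi,r}$ is either 0 or $\hat y$ for a single alive $y$.

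Now define the entry of $p_{\ell+1,\pi,r}$ that represents "bit $i$ equals $x$" as $\Phi_\ell[f]$, where $f(y,z)$ states that some $y'\in\{2y,2y+1\}$ is congruent to $r$ modulo $\pi$, has bit $i$ equal to $x$, and satisfies $\Gamma(y')\subseteq Z$. This gives (1) for $\ell+1$.

The output of $C$ is $\Phi_s[\varphi]$, where $\varphi$ is evaluated on $x_1\dots x_s$. For a satisfying assignment, the union of the neighborhoods of its $s$ nontrivial prefixes is an accepted input of weight at most $k$. If $\varphi$ is unsatisfiable, the converse above shows that every $Z$ with $|Z|<L$ is rejected.

Finally, we propagate the constants. If $C$ collapses to a constant, then we have decided $\varphi$, so we may assume that its output is a gate. ∎

### 5.2 Timers and Clocks

Fix integers $b\ge\theta\ge3$ and a time horizon $T$. A *gadget* is a rooted tree in which every threshold is at most the number of children of its vertex. By induction on the height, all vertices of a gadget eventually stay active, whatever the seeds are.

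A gadget is attached to the rest of the tree by one edge, from its root to its *parent*. Degrees include this edge, and **all statements about a gadget hold regardless of the states of its parent**. A gadget is *active* when its root is. Some of its vertices may be marked as *fuel*. Seeds that are not fuel vertices are *extra*. For an integer $h\ge0$, we write $M=(\theta-1)^h$.

**Voting Gadget.** For a gadget $H$, let $V_h(H)$ be the complete $b$-ary tree of height $h$ whose inner vertices have threshold $\theta$ and whose leaves are the roots of disjoint copies of $H$. An inner vertex needs at least $\theta-1$ active children, which gives the following.

**Observation 1.** *If all copies of $H$ are active at time $t$, then $V_h(H)$ is active at time $t+h$. If $V_h(H)$ is active at time $t+h$, then at least $M$ copies were active at time $t$.*

**Timer Gadget.** For $a\ge2$, the gadget $U_0(a)$ has a root of threshold 2 with two pendant paths of $a-1$ vertices each. The two leaves have threshold 0, and the other path vertices have threshold 1. For $a\ge h+2$, let $U_h(a)=V_h(U_0(a-h))$. Timers have no fuel. We call $U_h(T+1)$ a *plug*.

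**Lemma 5.** *The gadget $U_h(a)$ is active at all times $t\ge a$. With fewer than $M$ seeds, it is inactive throughout $[h,a-1]$. With no seeds, it is inactive throughout $[0,a-1]$.*

*Proof.* In $U_0(a)$, the path vertex at distance $j$ from its leaf is active from time $j+1$ on, and the root is active from time $a$ on. Without seeds, induction on time shows that none of them is active earlier, since the parent alone cannot activate the root.

Observation 1 now gives all claims for times $t\ge h$. If the root of $U_h(a)$ is active at a time $t<h$, then following active children for $t$ steps leads to a seed. ∎

**Countdown Gadget.** For $a\ge0$, the gadget $D_h(a)$ is a path $y_{-a},\dots,y_a$ rooted at $y_0$. All its vertices have threshold 2 and are fuel. We attach plugs so that every $y_i$ has exactly two children.

**Lemma 6.** *With its fuel seeded, $D_h(a)$ is active throughout $[0,a]$. With fewer than $M$ extra seeds, it is inactive throughout $[a+h+1,T]$.*

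*Proof.* In the first case, induction on $t$ shows that $y_i$ is active at time $t$ whenever $|i|+t\le a$.

In the second case, all plugs are inactive throughout $[h,T]$. A vertex $y_i$ with two inactive children is inactive in the next round. Going from the ends to the middle, $y_i$ is inactive throughout $[h+1+a-|i|,T]$. ∎

**Clock Gadget.** Let $\sigma\ge h+4\log T+3$ and $A\subseteq[\sigma,T]$. A *clock for $A$* is a gadget with the following properties.

- **(C1)** With its fuel seeded, it is active at every time in $A$.
- **(C2)** With fewer than $M$ extra seeds, it is inactive at every time $t\in[\sigma,T]$ such that $[t-\sigma,t]\cap A=\emptyset$.

**Lemma 7.** *A clock for $A$ with $T^{O(1)}b^h$ vertices can be constructed efficiently in each of the following two ways.*

1. *The maximum degree is at most $\max(5,b+1)$, and there are $T^{O(1)}$ fuel vertices.*
2. *The maximum degree is at most $b+1$, and every fuel vertex has degree 3 and threshold 2.*

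*The exponents of $T$ are absolute constants.*

*Proof.* For $A=\emptyset$, use a plug. Assume now that $A\neq\emptyset$.

*Type 1.* For a single time $a\ge h+3$, take a root of threshold 4 whose children are two copies of $U_h(a-1)$ and two copies of $D_h(a-1)$. Call this gadget a *pulse*. With its fuel seeded, it is active at time $a$. With fewer than $M$ extra seeds, it is inactive at every time in $[h+1,T]$ outside $[a,a+h]$, because two of its children are inactive one round earlier.

If $|A|\ge2$, split $A$ into halves $A'$ and $A''$. Take a root of threshold 2 with four children: two copies of the construction for $A'-1$ and two for $A''-1$. The recursion has depth at most $\log T+1$. It therefore produces at most $4T^2$ pulses, all for times at least $h+3$.

Property (C1) follows by induction. For (C2), a root of threshold 2 can be active only if one of its children was active one round earlier. So activity at time $t\in[\sigma,T]$ implies that some pulse at depth $j$, built for the time $a-j$ with $a\in A$, is active at time $t-j\ge h+1$. Hence $t\in[a,a+h]$.

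*Type 2.* We first build an *exact clock* $E(A)$ of maximum degree 4. With its fuel seeded, it is active at all times in $A$. With no extra seeds, it is inactive at all times in $[0,T]\setminus A$. Let $E(\{0\})=D_0(0)$, and continue as follows.

| $A$ | Threshold of the root | Children |
|---|---|---|
| $\{a\}$ with $a\in\{1,2\}$ | 2 | two copies of $E(\{a-1\})$ |
| $\{a\}$ with $a\ge3$ | 3 | $E(\{a-1\})$, $U_0(a-1)$, $D_0(a-1)$ |
| $\{0,a\}$ with $a\ge1$ | 2, and the root is fuel | two copies of $E(\{a-1\})$ |
| $\{a,a'\}$ with $a'>a\ge1$ | 2 | $E(A-1)$, $E(\{a-1\})$, $E(\{a'-1\})$ |
| at least three times, all positive | 2 | $E((A\setminus A_j)-1)$ for $j=1,2,3$ |

In the last row, $A_1,A_2,A_3$ partition $A$ as evenly as possible.

Let $\theta'$ be the threshold of the root and let $1\le t\le T$. If $t\in A$ and the fuel is seeded, then at least $\theta'$ children are active at time $t-1$. If $t\notin A$ and there are no extra seeds, then at most $\theta'-2$ children are active at time $t-1$. Moreover, the root is fuel exactly when $0\in A$. So every row gives an exact clock.

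For $|A|\le2$, the construction has $O(T^4)$ vertices. The last row shrinks the set by a factor of at least $5/4$, so it is applied to depth at most $4\log T$. For our set $A\subseteq[\sigma,T]$, we start from $A-h$. Its elements exceed $4\log T$, so the last row never meets the time 0. Thus $E(A-h)$ is well defined and has $T^{O(1)}$ vertices.

The required clock is $V_h(E(A-h))$. By Observation 1, it satisfies (C1). If it is active at a time in $[\sigma,T]\setminus A$, then $M$ copies of the exact clock contain an extra seed, which gives (C2). ∎

### 5.3 Evaluating a Circuit in a Tree

Let $C,n,k,L$ be given by Lemma 4. We first rewrite $C$ as a program that operates on a row of $m$ cells. There is one cell for each input, and there are three consecutive cells $g^-,g,g^+$ for each gate $g$. Initially, the input cells hold the input and all other cells hold 0.

An *instruction* $(I,q)$ consists of a set $I$ of cells and a number $q\in\{1,2\}$. It *fires* if at least $q$ cells of $I$ hold 1, and in that case it sets all cells of $I$ to 1. We process the gates in topological order. For a gate $g$ with operands $g_1,g_2$, we execute
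$$(\{g_1,g^-\},1),\qquad(\{g_2,g^+\},1),\qquad(\{g^-,g,g^+\},q),$$
where $q=1$ for OR and $q=2$ for AND. The first two instructions copy the operands without altering them. The third writes the value of the gate into the cell $g$.

The program has $P\le m$ instructions, and it leaves the value of $C$ in the output cell $o$. A cell that holds 1 is called *true*. True cells stay true.

Fix a constant $d\ge1$, and set
$$\sigma=m,\qquad\lambda=6m,\qquad T=(2dP+3)\lambda.$$
*Phase* $p$ is the interval $[p\lambda,(p+1)\lambda-1]$. Let $h_i$ be the least integer with $(\theta-1)^{h_i}\ge L^i$. Since $m\ge L$ is large, we have $\sigma\ge h_d+4\log T+3$.

**Unit.** The *skeleton* of a unit contains a path with *junctions* $J_1,\dots,J_m$, in which consecutive junctions are separated by one *valve*. From each $J_j$ hangs a path of three more valves $v_j,c_j,c'_j$. We identify the $j$-th cell with the pair $\{c_j,c'_j\}$. Each of $J_1,J_m,c'_1,\dots,c'_m$ has one further neighbor, called its *terminal*. Counting terminals, every valve has two neighbors so far, and every junction has three.

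Every valve gets threshold 3 and two clocks as additional children. Every junction gets threshold 2 and one clock. These are clocks for the set of times at which the vertex is *switched on*, as specified below. Counting only skeleton vertices and terminals as neighbors, we obtain three rules.

- A skeleton vertex with no active neighbor is inactive in the next round.
- If its clocks are active, then one active neighbor suffices.
- If its clocks are inactive, then a valve is inactive in the next round, and a junction needs two active neighbors.

In a unit of *level* $i\in[1,d]$, all clocks and plugs use $h=h_i$. The cell vertices are switched on throughout $[\lambda,T]$. The $j$-th instruction $(I,q)$ is executed in phase $2((i-1)P+j)+1$, as follows. Let $B$ be the smallest subtree of the skeleton that contains the cells of $I$. During this phase, all vertices of $B$ are switched on, except that for $q=2$ the junction of the middle cell is not. Nothing else is ever switched on.

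**Recursive Gadget.** Let $R_0=U_0(T+1)$. For $i\ge1$, the gadget $R_i$ has a root $r$ of threshold 2 and two disjoint units of level $i$. In both units, the terminal of the output cell is $r$. The terminal of each input cell is the root of its own copy of $R_{i-1}$. All other terminals are the roots of plugs.

Every valve and every junction has three children, so $R_i$ is indeed a gadget. Put $e_i=(2iP+2)\lambda+1$.

**Lemma 8.** *If $\varphi$ is satisfiable, then $R_i$ can be kept active throughout $[e_i,T]$ using at most $3(2k)^i$ extra seeds and the fuel of the clocks of at most $2(2k)^i$ units.*

*Proof.* For $i=0$, seed the root and its two children. These three vertices stay active.

Let $i\ge1$, and let $z$ be an accepted input of weight at most $k$. In both units of level $i$, seed the fuel of all clocks. Apply the induction hypothesis to the copies of $R_{i-1}$ at the inputs with $z_j=1$. There are at most $2k$ such copies, so the stated bounds hold.

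Once both vertices of a cell are active at a time at least $\lambda$, they keep each other active until time $T$. The input cells with $z_j=1$ are active by time $e_{i-1}+2$, which is before the first instruction.

Suppose that all true cells are active when an instruction starts, and that the instruction fires. Activity then spreads from the true cells of $I$ along the switched-on vertices of $B$, one edge per round, and it does not recede during the phase. If $q=2$, it reaches two neighbors of the middle junction and therefore passes through it. Since $|B|<5m<\lambda$, all of $B$ is active at the start of the next phase.

By induction over the instructions, both output cells are active throughout $[e_i-1,T]$. Hence $r$ is active throughout $[e_i,T]$. ∎

**Lemma 9.** *If $\varphi$ is unsatisfiable and $R_i$ contains fewer than $L^i$ extra seeds, then $R_i$ is inactive throughout $[\lambda,T]$.*

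*Proof.* For $i=0$, this is Lemma 5. Let $i\ge1$. Every clock of the two units of level $i$ has the behavior described in (C2), and their plugs are inactive throughout $[\sigma,T]$.

For each of the two units, put $z_j=1$ if the copy of $R_{i-1}$ at its $j$-th input contains at least $L^{i-1}$ extra seeds, and $z_j=0$ otherwise. The weight of $z$ is less than $L$, so $C$ rejects $z$. We compare the unit with the run of the program on $z$, in which the output cell is never true. By induction, the terminals of inputs with $z_j=0$ are inactive throughout $[\lambda,T]$.

We prove the following statement for all odd $p$ with $p\lambda\le T$. Since $T$ is an odd multiple of $\lambda$, it implies the lemma.

> The root $r$ is inactive throughout $[\lambda,p\lambda]$. At time $p\lambda$, every active skeleton vertex of either unit lies in a cell that is true after the instructions of the phases before $p$.

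Consider $p=1$. All clocks are inactive throughout $[\sigma,\lambda-1]$, so all valves are inactive at times $\lambda-1$ and $\lambda$. Therefore the junctions and $r$ are inactive at time $\lambda$.

Assume the statement for $p$, where $p\lambda<T$. Let $(I,q)$ be the instruction of phase $p$, with subtree $B$. If there is none, let $B=\emptyset$. In each unit, define $B'\subseteq B$ as follows.

- If the instruction fires, then $B'=B$.
- If $q=2$ and exactly one cell of $I$ is true, then $B'$ is the component that contains this cell after the middle junction is removed from $B$.
- Otherwise, $B'=\emptyset$.

Let $Y$ be the union of $B'$ and the true cells. Then $Y\cap B=B'$, and the cells that meet $Y$ are exactly those that are true after the instruction.

By (C2), during $[p\lambda,(p+2)\lambda-1]$ the only clocks that can be active belong to cell vertices or to vertices switched on for this instruction. Suppose that, at a time $t$ in this interval, $r$ is inactive and the active skeleton vertices of each unit lie in its set $Y$. Then $r$ is inactive at time $t+1$, since neither output cell meets $Y$. We check that every skeleton vertex $x\notin Y$ is inactive at time $t+1$ as well.

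1. *$x$ is a valve outside $B$ and outside the cells.* Its clocks are inactive.
2. *$x$ is a junction outside $B$.* Any valve of $B$ that is not a cell vertex has both its neighbors in $B$. So the neighbors of $x$ are valves from case 1 or plugs, and all of them are inactive.
3. *$x$ is a cell vertex outside $B$.* Its cell is not true. The other vertex of the cell, the adjacent valve $v_j$, and the terminal are all inactive.
4. *$x\in B\setminus B'$.* Its neighbors outside $B$ are valves from case 1, plugs, or terminals of cells that are not true, and all of these are inactive. It has a neighbor in $B'$ only if it is the middle junction of an instruction with $q=2$. In that case it has just one such neighbor, and its clock is inactive.

Thus $r$ stays inactive and the activity stays within $Y$ up to time $(p+2)\lambda$.

Finally, the clocks of all vertices outside the cells are inactive throughout $[(p+1)\lambda+\sigma,(p+2)\lambda-1]$. So the valves outside the cells are inactive at times $(p+2)\lambda-1$ and $(p+2)\lambda$, and the junctions are inactive at time $(p+2)\lambda$. This proves the statement for $p+2$. ∎

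**Final Tree.** Let $h=h_d$ and $t^*=e_d+h+2$, and note that $t^*\le T$. Take a vertex $u$ of threshold 2 whose children are the roots of $R_d$, $D_h(e_d)$, and $U_h(t^*)$. Add a path $u,w,w'$ with $\tau(w)=2$ and $\tau(w')=1$. Call the resulting tree $G$, and let $F$ be the set of all its fuel vertices.

**Lemma 10.** *If $\varphi$ is satisfiable, then $G$ has a target set consisting of at most $3(2k)^d+3$ extra seeds, the fuel of at most $2(2k)^d$ units, and the fuel of $D_h(e_d)$. Otherwise, $\operatorname{opt}_F(G)\ge L^d$.*

*Proof.* Suppose that $\varphi$ is satisfiable. Take the seeds from Lemma 8, the fuel of $D_h(e_d)$, and $u,w,w'$. The three children of $u$ are active throughout $[e_d,T]$, $[0,e_d]$, and $[t^*,\infty)$, respectively. So $u$ always has an active child, and $u,w,w'$ stay active forever. All other vertices lie in gadgets and eventually stay active too.

Suppose that $\varphi$ is unsatisfiable and there are fewer than $L^d$ extra seeds. By Lemmas 5, 6, and 9, all three children of $u$ are inactive at time $t^*-1$. Then $u$ is inactive at time $t^*$, and $w$ is inactive at time $t^*+1$. From then on, $w'$ and $w$ are inactive in alternate rounds forever. ∎

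### 5.4 Maximum Degree at Least Five

**Theorem 3.** *Fix $\Delta\ge5$ and $\varepsilon>0$. On $N$-vertex trees of maximum degree $\Delta$, it is NP-hard to distinguish $\operatorname{opt}(G)\le N^\varepsilon$ from $\operatorname{opt}(G)\ge N^{\beta_\Delta-\varepsilon}$. Consequently, for every $\varepsilon>0$, the problem is NP-hard to approximate within $N^{1-\varepsilon}$ on trees.*

*Proof.* Write $\beta=\beta_\Delta$. Use $b=\theta=\Delta-1$ and clocks of type 1, so that $G$ has maximum degree $\Delta$. Choose $\delta\le\varepsilon/2$ with $1+\delta<1/\beta$. Then $2n\le L^{1/\beta}$ for large $L$. The definition of $h_i$ gives
$$L^{i/\beta}\le b^{h_i}\le b\,L^{i/\beta}.$$

For fixed $d$, we have $T=O(m^2)$. Hence there is an absolute constant $c$ such that, for large $m$, a unit of level $i$ with its clocks and plugs has at most $m^cb^{h_i}$ vertices, of which at most $m^c$ are fuel. The same bounds hold for $R_0$ with $i=0$, and for $D_h(e_d)$ and $U_h(t^*)$ with $i=d$.

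Moreover, $m\le L^{c'}$ for a constant $c'$ that depends on $\delta$ but not on $d$. Choose $d$ with $(c+1)c'\le\delta d$, so that $m^{c+1}\le L^{\delta d}$.

The tree contains $(2n)^{d-i}$ copies of $R_i$. For large $m$, we therefore have
$$L^d\ \le\ b^{h_d}\ \le\ N\ \le\ O\Big(\sum_{i=0}^d(2n)^{d-i}\,m^cL^{i/\beta}\Big)\ \le\ L^{d/\beta+\delta d}.$$
In particular, the reduction runs in polynomial time.

If $\varphi$ is satisfiable, then Lemma 10 gives
$$\operatorname{opt}(G)=O(k^dm^c)\le L^{2\delta d}\le N^\varepsilon.$$
Otherwise,
$$\operatorname{opt}(G)\ge L^d\ge N^{\beta/(1+\beta\delta)}\ge N^{\beta-\varepsilon}.$$
The last claim of the theorem follows because $\beta_\Delta\to1$ as $\Delta\to\infty$. ∎

### 5.5 Maximum Degree Four

Clocks of type 2 have a lot of fuel, but Lemma 2 lets us pay for it in advance.

**Theorem 4.** *Non-Monotone Target Set Selection is NP-complete on trees of maximum degree 4 with thresholds in $\{1,2,3\}$.*

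*Proof.* Membership in NP is Lemma 1. For hardness, use $\delta=1/2$, $d=1$, $b=\theta=3$, and clocks of type 2. The tree $G$ has polynomial size, maximum degree 4, and thresholds at most 3. Since $6k+3<L$, Lemma 10 shows that $\varphi$ is satisfiable if and only if $\operatorname{opt}_F(G)<L$.

Apply Lemma 2 with $a(v)=1$ if $v\in F$ or $\tau(v)=0$, and with $a(v)=0$ otherwise. Fuel vertices have degree 3 and threshold 2, and vertices of threshold 0 are leaves. So $G'$ has maximum degree 4 and thresholds in $\{1,2,3\}$. Finally, $\varphi$ is satisfiable if and only if $\operatorname{opt}(G')<L+3|F|+5\nu$. ∎

## 6 Model Variations

### 6.1 The Majority Rule

Suppose that all degrees are odd and $\tau(v)=(\deg(v)+1)/2$. Every agent then adopts the majority opinion of her neighbors, and ties never occur. We start from the tree $G$ with $\delta=1/2$, $d=1$, $b=4$, $\theta=3$, and clocks of type 2, and we write $h=h_1$. Two modifications are needed.

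**Additional Plugs.** Attach one more plug to every fuel vertex and to every vertex of degree 4 and threshold 3, without changing any threshold. Use $U_0(T+1)$ inside exact clocks and $U_h(T+1)$ elsewhere.

Additional neighbors cannot make a vertex inactive, so all guarantees of activity persist. The guarantees of inactivity persist as well. In an exact clock without extra seeds, the new plugs are inactive throughout $[0,T]$. The other new plugs are attached to valves and to $D_h(e_1)$. With fewer than $L$ extra seeds, they are inactive throughout $[h,T]$, and the proofs of Lemmas 6 and 9 use only such times. Hence $u$ behaves as in the proof of Lemma 10.

**Trap Gadget.** The vertex $w$ needs both of its neighbors, which the majority rule cannot express. We give it a third neighbor, namely the root of a complete binary tree $Q$ of height $h$, and keep $\tau(w)=2$.

Every inner vertex of $Q$ has threshold 3 and two plugs $U_h(T+1)$. Every leaf $y$ of $Q$ has threshold 2, one such plug, and a pendant vertex $y'$ of threshold 1. Let $Q^+$ consist of $Q$ and the vertices $y'$, and let $W=Q^+\cup\{w,w'\}$.

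**Lemma 11.** *In the modified tree, $\varphi$ is satisfiable if and only if $\operatorname{opt}_F<L$.*

*Proof.* If $\varphi$ is satisfiable, use the seeds from Lemma 10, of which at most $6k+3<L$ are extra. Again $u,w,w'$ stay active forever. Once the plugs are active, each vertex of $Q^+$ needs only one active neighbor in $W$. So activity spreads from $w$ to all of $Q^+$.

Now let $\varphi$ be unsatisfiable, and suppose that there are fewer than $L\le2^h$ extra seeds. Then there is a leaf $y$ of $Q$ such that $y$, $y'$, and the plug of $y$ contain no seed. By Lemma 5, the vertices $y$ and $y'$ are inactive throughout $[0,T+1]$.

All plugs are inactive throughout $[h,T]$. During this time, a vertex of $Q^+$ needs all its neighbors in $W$. So a vertex of $Q^+$ at distance $j$ from $y$ is inactive throughout $[h+j,T+1]$. In particular, all of $Q^+$ is inactive throughout $[3h+1,T+1]$, and this interval contains $t^*$ and $t^*+1$.

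Since $u$ is inactive at time $t^*$, the vertex $w$ is inactive at time $t^*+1$. At that time, the whole side of the bipartition of $W$ that contains $w$ is inactive. Every vertex $v\in W$ has fewer than $\tau(v)$ neighbors outside $W$. Hence the two sides of $W$ are inactive in alternate rounds forever, and the seeds do not form a target set. ∎

**Theorem 5.** *Non-Monotone Target Set Selection is NP-complete for the majority rule on trees whose degrees lie in $\{1,3,5\}$.*

*Proof.* In the modified tree, every pair $(\deg(v),\tau(v))$ is one of
$$(1,0),\quad(1,1),\quad(2,1),\quad(3,2),\quad(4,2),\quad(5,3),$$
and every fuel vertex has the pair $(4,2)$. Apply Lemma 2 with $a(v)=\deg(v)+1-2\tau(v)$. This number is nonnegative, and it equals 1 on fuel vertices.

In the resulting tree, including its cherries and anchors, every pair is $(1,1)$, $(3,2)$, or $(5,3)$. The theorem follows from Lemmas 1, 2, and 11. ∎

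### 6.2 Reversible Processes

For a vertex of odd degree, the rule "switch when at least $(\deg(v)+1)/2$ neighbors disagree" is the majority rule. Thus Theorem 5 also applies to the $f$-reversible processes of Dourado et al. [8], whose target sets are called conversion sets. Their decision problem is in NP because these processes reach their cycle in polynomially many rounds [6].

**Corollary 1.** *Deciding whether an $f$-reversible process has a conversion set of a given size is NP-complete on trees of maximum degree 5.*

## 7 Conclusions

Non-Monotone Target Set Selection is intractable already on trees, so the treewidth-based algorithms for the irreversible problem have no counterpart unless P = NP. On trees, the maximum degree governs the complexity. NP-hardness begins at degree 4, unless NP has quasi-polynomial-time algorithms, and from degree 5 on the best approximation exponent is $\log(\Delta-2)/\log(\Delta-1)$.

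Three questions remain. We do not know whether Theorem 1 can be improved to polynomial time. For $\Delta=4$, we do not know whether the exponent in Theorem 2 is optimal, since our clocks of that degree need too much fuel to preserve a gap. Finally, it would be interesting to know whether the majority rule admits an approximation scheme on trees.
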